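\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\ct}{\mathbin{\Box}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

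\begin{document}

\begin{center}
{\Large\bf Quantum vertex algebras as twisted forms\\ of vertex superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the structure of the quantum vertex algebras over $\C$ whose Yang--Baxter operator $\S(x)$ is locally finite and has no pole at $x=0$. We prove that every such algebra of countable dimension is a twisted form of a vertex superalgebra, and that every twisted form of a vertex superalgebra has these two properties. No simplicity, grading or crossing symmetry is assumed. The main tool is an extension of Deligne's theorem on super fiber functors to symmetric tensor categories without duals. As an application, we prove a P-B-W theorem for the Zamolodchikov--Faddeev algebras of an arbitrary unitary $R$-matrix with no pole at $0$, and we show that their universal vacuum modules are nondegenerate quantum vertex algebras.
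\end{abstract}

\section{Introduction}

Etingof and Kazhdan \cite{ek5} introduced quantum vertex operator algebras as formal deformations of vertex algebras. In \cite{li-qva1}, Li developed a theory over $\C$, in which a quantum vertex algebra is a nonlocal vertex algebra $V$ whose vertex operators are exchanged by a unitary Yang--Baxter operator
$$\S(x):V\otimes V\rightarrow V\otimes V\otimes\C((x)).$$
This theory has no deformation parameter and hence no classical limit, and nothing in its axioms points to an ordinary vertex algebra. Yet one keeps appearing behind the examples. Consider the double Yangian of $sl_{2}$, with the relation
$$e(x_{1})e(x_{2})=\frac{q+x_{1}-x_{2}}{-q+x_{1}-x_{2}}\,e(x_{2})e(x_{1}).$$
The key step in the construction of its quantum vertex algebra $V_{q}$ in \cite{li-inf} is to find a vertex superalgebra, with an odd field $\bar e(x)$ and a family of operators $\Phi(t)$, such that $e(x)=\bar e(x)\Phi(q+x)$. Related devices are used in \cite{li-qva2} and \cite{kl}. General procedures for twisting vertex algebras into quantum ones are given in \cite{bor}, \cite{ab}, \cite{li-smash} and \cite{jklt}. The purpose of this paper is to prove a converse to these constructions.

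We call $\S(x)$ \emph{nonsingular} if it has no pole at $x=0$, and \emph{locally finite} if $V$ is a union of finite-dimensional subspaces that are stable under both legs of $\S(x)$. Both conditions hold whenever $V$ is generated by a finite-dimensional subspace $E$ with
$$\S(x)(E\otimes E)\subset E\otimes E\otimes\C[[x]].$$
This is the case for $V_{q}$ and for the quantum vertex algebras of Zamolodchikov--Faddeev type in \cite{li-qva2} and \cite{kl}.

Let $H$ be the bialgebra of an affine supermonoid, equipped with a derivation and coacting on a vertex superalgebra $U$. Let $Q$ be an associative algebra with a derivation $\partial$ and a coaction of $H$, such that the cotensor product $X\mapsto X\ct_{H}Q$ is a fiber functor. Then $U\ct_{H}Q\subset U\otimes Q$ is a quantum vertex algebra, with vertex operators of the form
$$\sum_{i}Y_{U}(u_{i},x)\otimes e^{x\partial}q_{i}.$$
We call it a \emph{twisted form} of $U$. All of its singularities come from $U$, and all of its exotic statistics come from $Q$. Our main result (Theorem \ref{tmain}) is the following.

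\medskip
\noindent\emph{A quantum vertex algebra of countable dimension is a twisted form of a vertex superalgebra if and only if $\S(x)$ is nonsingular and locally finite.}
\medskip

The vertex superalgebra $U$ is constructed from $V$, and the choices involved change it only by a pseudo-automorphism. It is nondegenerate if and only if $V$ is. Under a numerical condition on $\S(0)$, which holds for instance if $\S(0)$ is diagonal on a generating space as above, $V$ and $U$ have the same underlying space and
$$Y_{V}(u,x)v=\sum Y_{U}(u_{(0)},x)v_{(0)}\,J_{x}(u_{(1)},v_{(1)})$$
for a bilinear form $J_{x}$ on $H$ with values in $\C[[x]]$. In general $U$ is smaller than $V$. For example, the algebra of creation operators of Yang's $R$-matrix for $gl_{N}$ is a twisted form of the commutative vertex algebra on \emph{one} generator.

The proof first realizes $V$ as a commutative algebra in the symmetric category of comodules over a bialgebra. One would then like to apply Deligne's theorem \cite{del}, but this category need not have duals. They are already missing for Yang's $R$-matrix. We prove that Deligne's theorem remains true without duals (Theorem \ref{tdeligne}). We then show that the resulting fiber functor can be made compatible with the translation operator.

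The recovery of bosons and fermions from abstract permutation statistics goes back to Doplicher and Roberts \cite{dr} and to Deligne. For cotriangular Hopf algebras, see Etingof and Gelaki \cite{eg}. Our splitting argument is adapted from \cite[Section 2]{del}. For rigid categories, faithful super fiber functors were constructed by O'Sullivan \cite{os}, and the passage from faithfulness to exactness is in \cite{ceop}. The observation that a pole-free spectral parameter can be absorbed into a derivation was made for Lie bialgebras in \cite[Proposition 1.7]{ek3}.

We do not treat operators $\S(x)$ with a pole at $x=0$, nor the $\hbar$-adic theory, for which see \cite{ek5} and \cite{koli}. By the main theorem, an algebra with such a pole is not a twisted form in our sense.

The paper is arranged as follows. In Section 2 we relate quantum vertex algebras to cotriangular differential bialgebras. In Section 3 we construct super fiber functors. In Section 4 we prove the main theorem and its complements. In Section 5 we apply it to Zamolodchikov--Faddeev algebras.

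\section{Quantum vertex algebras and cotriangular differential bialgebras}

In this section we recall the basic notions and show that our two conditions on $\S(x)$ amount to the coaction of a bialgebra. Vector spaces are over $\C$, and $\sigma$ denotes the flip of two tensor factors.

A \emph{nonlocal vertex algebra} is a vector space $V$ with a vector $\vac$ and a linear map
$$Y(x):V\otimes V\rightarrow V((x)),\qquad u\otimes v\mapsto Y(u,x)v=\sum_{n\in\Z}u_{n}v\,x^{-n-1},$$
such that $Y(\vac,x)=1$, $Y(v,x)\vac\in v+xV[[x]]$, and for all $u,v,w\in V$,
$$(x_{0}+x_{2})^{l}Y(u,x_{0}+x_{2})Y(v,x_{2})w=(x_{0}+x_{2})^{l}Y(Y(u,x_{0})v,x_{2})w$$
for some $l\ge0$. Put $\D v=v_{-2}\vac$. A \emph{differential algebra}, that is, a unital associative algebra with a derivation $\partial$, is a nonlocal vertex algebra with $Y(a,x)b=(e^{x\partial}a)b$. Tensor products of nonlocal vertex algebras are always formed without signs.

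\begin{de}
A \emph{quantum vertex algebra} is a nonlocal vertex algebra $V$ with a linear map $\S(x):V\otimes V\to V\otimes V\otimes\C((x))$ that satisfies the quantum Yang--Baxter equation and $\S_{21}(-x)\S(x)=1$, such that $\R(x)=\S(x)^{-1}$ satisfies
\begin{align}
Y(x)&=e^{x\D}Y(-x)\,\sigma\,\R(x),\label{eskew}\\
[\D\otimes1,\R(x)]&=-\R'(x),\label{eshift}\\
\R(x)(Y(z)\otimes1)&=(Y(z)\otimes1)\R_{13}(x+z)\R_{23}(x).\label{ehex1}
\end{align}
\end{de}

These are the axioms of \cite{ek5} over $\C$. For a nonlocal vertex algebra, the skew symmetry (\ref{eskew}) is equivalent to $\S$-locality and to the $\S$-Jacobi identity \cite{li-qva1}. In particular, a $\Z_{2}$-graded nonlocal vertex algebra with super skew symmetry is a vertex superalgebra.

Recall that $V$ is \emph{nondegenerate} if for all $n$ the map
$$Z_{n}:v_{1}\otimes\cdots\otimes v_{n}\otimes f\mapsto fY(v_{1},x_{1})\cdots Y(v_{n},x_{n})\vac$$
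is injective on $V^{\otimes n}\otimes\C((x_{1}))\cdots((x_{n}))$. Conditions (\ref{eshift}) and (\ref{ehex1}) are not part of the definition in \cite{li-inf}, but they are automatic for nondegenerate algebras such as $V_{q}$ (see \cite[Proposition 1.11]{ek5} and \cite[Theorem 4.8]{li-qva1}).

By unitarity, $\R(x)=\S_{21}(-x)$, so that $[1\otimes\D,\R(x)]=\R'(x)$ and
\begin{equation}\label{ehex2}
\R(x)(1\otimes Y(z))=(1\otimes Y(z))\R_{13}(x)\R_{12}(x-z).
\end{equation}
Applying (\ref{ehex1}) to $\vac\otimes\R(x)^{-1}(\vac\otimes v)$ and setting $z=0$, we see that $\R(x)$ fixes $\vac\otimes v$. By unitarity it also fixes $v\otimes\vac$.

\begin{de}
We say that $\S$ is \emph{nonsingular} if it takes values in $V\otimes V\otimes\C[[x]]$. A subspace $E\subset V$ is \emph{stable} if $\S(x)$ maps $E\otimes V$ into $E\otimes V\otimes\C((x))$ and $V\otimes E$ into $V\otimes E\otimes\C((x))$. We say that $\S$ is \emph{locally finite} if $V$ is a union of finite-dimensional stable subspaces.
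\end{de}

It makes no difference whether $\S$ or $\R$ is used in this definition.

\begin{lem}\label{lgen}
Suppose that $V$ is generated by a finite-dimensional subspace $E$ with $\S(x)(E\otimes E)\subset E\otimes E\otimes\C[[x]]$. Then $E$ is stable, and $\S$ is nonsingular and locally finite.
\end{lem}

\begin{proof}
For a finite-dimensional subspace $W$ and $n\in\Z$, let $W^{(n)}$ be the span of the vectors $a_{m}w$ with $a\in E$, $w\in W$ and $m\ge n$. It is finite-dimensional. The subspaces obtained from $\C\vac$ by iterating these operations span $V$.

Call $(W,W')$ good if $\R(x)(W\otimes W')\subset W\otimes W'\otimes\C[[x]]$. By (\ref{ehex1}), if $(E,W')$ and $(W,W')$ are good, then so is $(W^{(n)},W')$. By (\ref{ehex2}), the same holds on the other side. Induction shows first that $(E,W)$ and $(W,E)$ are good for all the subspaces $W$ above, and then that all pairs of these subspaces are good.
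\end{proof}

A \emph{differential bialgebra} is a bialgebra $B$ with a derivation $\partial$ such that $\Delta\partial=(\partial\otimes1+1\otimes\partial)\Delta$ and $\varepsilon\partial=0$. Comodules are right comodules unless stated otherwise, and we write $\rho(v)=\sum v_{(0)}\otimes v_{(1)}$. Given a bilinear form $r$ on $B$ and comodules $X,X'$, put
\begin{equation}\label{eR}
\R_{X,X'}(x)(u\otimes v)=\sum u_{(0)}\otimes v_{(0)}\;r(e^{x\partial}u_{(1)},v_{(1)}).
\end{equation}
We call $(B,r)$ \emph{cotriangular} if $r(\partial a,b)+r(a,\partial b)=0$ and the maps $c_{X,X'}=\sigma\R_{X,X'}(0)$ form a symmetry on the monoidal category of comodules. In particular, $r(1,a)=r(a,1)=\varepsilon(a)$ and
\begin{equation}\label{ebichar}
r(ab,d)=\sum r(a,d_{(1)})r(b,d_{(2)}),\qquad r(d,ab)=\sum r(d_{(1)},b)r(d_{(2)},a).
\end{equation}
We use the same word for bialgebras without a derivation.

A \emph{$B$-comodule nonlocal vertex algebra} is a nonlocal vertex algebra $V$ with a coaction $\rho:V\to V\otimes B$ that is a homomorphism of nonlocal vertex algebras. This means that $\rho(\vac)=\vac\otimes1$ and
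\begin{equation}\label{ecomod}
\rho(Y(u,z)v)=\sum Y(u_{(0)},z)v_{(0)}\otimes(e^{z\partial}u_{(1)})v_{(1)}.
\end{equation}
We call $V$ \emph{$r$-local} if (\ref{eskew}) holds with $\R(x)=\R_{V,V}(x)$.

\begin{lem}\label{lfrt}
Let $N$ be a vector space of countable dimension with an operator $\D$. Let $\R$ be an operator on $N\otimes N$ that commutes with $\D\otimes1+1\otimes\D$ and satisfies
$$\R_{21}\R=1,\qquad\R_{12}\R_{13}\R_{23}=\R_{23}\R_{13}\R_{12}.$$
Assume that $N$ is a union of finite-dimensional stable subspaces. Then there exist a cotriangular differential bialgebra $(B,r)$ of countable dimension and a coaction $\rho$ on $N$ with the following properties.

(a) We have $\rho\D=(\D\otimes1+1\otimes\partial)\rho$ and $\R_{N,N}(0)=\R$. Stable subspaces are subcomodules.

(b) The space $C$ of matrix coefficients of $N$ generates $B$.

(c) The subalgebra $\A\subset B^{*}$ generated by the forms $r(\cdot,d)$ and $r(d,\cdot)$, for $d\in C$, separates the elements of $B$. Thus a linear map between comodules is colinear as soon as it commutes with these forms.
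\end{lem}

\begin{proof}
This is a variant of the Faddeev--Reshetikhin--Takhtajan construction (cf.\ \cite{lt}). Let $\mathcal E\subset\End N$ be the algebra generated by the operators $(f\otimes1)\R(v\otimes\cdot)$ and $(1\otimes f)\R(\cdot\otimes v)$, for $f\in N^{*}$ and $v\in N$. It acts locally finitely on $N$. So $N$ is a comodule over the coalgebra $C\subset\mathcal E^{*}$ spanned by the matrix coefficients $c_{f,v}:e\mapsto f(ev)$. This coalgebra has countable dimension, and stable subspaces are subcomodules.

Since $[\mathcal E,\D]\subset\mathcal E$, the formula $(\partial d)(e)=d([e,\D])$ defines a coderivation of $C$ with $\rho\D=(\D\otimes1+1\otimes\partial)\rho$. By the choice of $\mathcal E$, the formula
$$r(c_{f,u},c_{g,v})=(f\otimes g)\R(u\otimes v)$$
defines a bilinear form on $C$, and $r(\partial\cdot,\cdot)+r(\cdot,\partial\cdot)=0$.

Extend $\partial$ to a derivation of the tensor bialgebra $T(C)$, and extend $r$ by (\ref{ebichar}). The last identity persists. By (\ref{ebichar}), the algebra $\A$ generated by the forms in (c) is a sub-bialgebra of the finite dual of $T(C)$, and it contains $r(\cdot,b)$ and $r(b,\cdot)$ for all $b\in T(C)$. It is stable under the transpose of $\partial$. Hence $\A^{\perp}$ is a $\partial$-stable biideal, and $r$ descends to $B=T(C)/\A^{\perp}$.

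The Yang--Baxter equation says that $\sigma\R$ commutes with the generators of $\A$ on $N\otimes N$. So $\sigma\R$ is colinear. By (\ref{ebichar}), $c_{X,X'}$ is then colinear and $c_{X',X}c_{X,X'}=1$ whenever $X,X'$ are tensor powers of $N$. Every comodule is a subquotient of a direct sum of such powers, so $c$ is a symmetry.
\end{proof}

\begin{prop}\label{pcomod}
(a) Let $(B,r)$ be a cotriangular differential bialgebra. Every $r$-local $B$-comodule nonlocal vertex algebra $V$ is a quantum vertex algebra, with $\S(x)=\R_{V,V}(x)^{-1}$ nonsingular and locally finite.

(b) Every quantum vertex algebra of countable dimension with $\S$ nonsingular and locally finite arises in this way, from the bialgebra that Lemma \ref{lfrt} attaches to $N=V$ and $\R=\R(0)$.
\end{prop}

\begin{proof}
(a) Since $\rho$ is a homomorphism, $\rho\D=(\D\otimes1+1\otimes\partial)\rho$. This gives (\ref{eshift}). Next,
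$$r(e^{x_{1}\partial}a,e^{x_{2}\partial}b)=r(e^{(x_{1}-x_{2})\partial}a,b).$$
So unitarity and the Yang--Baxter equation are the relations of the symmetry $c$ for the coactions $(1\otimes e^{x_{i}\partial})\rho$. The identity (\ref{ehex1}) follows from (\ref{ecomod}) and (\ref{ebichar}). Finite-dimensional subcomodules are stable, and (\ref{eR}) has no pole.

(b) The operators $\R(x)$ and $\R_{V,V}(x)$ agree at $x=0$ and both satisfy (\ref{eshift}), so they are equal. It remains to show that $\rho$ is a homomorphism. Since $\R(0)$ fixes $\vac\otimes v$ and $v\otimes\vac$, the vector $\vac$ is coinvariant.

Consider the forms $\alpha\in B^{*}$ such that (\ref{ecomod}) holds for all $u,v$ after applying $1\otimes\alpha$. They form a subalgebra, because $a\otimes b\mapsto(e^{z\partial}a)b$ is a coalgebra map. This subalgebra contains $r(\cdot,d)$ and $r(d,\cdot)$ for $d\in C$, by (\ref{ehex1}) and (\ref{ehex2}) at $x=0$. Now apply Lemma \ref{lfrt}(c).
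\end{proof}

\section{Super fiber functors for categories without duals}

In this section a \emph{tensor category} is an essentially small additive $\C$-linear symmetric monoidal category, with unit object $I$. Duals are not required. A \emph{tensor functor} is a $\C$-linear strong symmetric monoidal functor. We write $\sVec_{K}$ for the category of finite-dimensional super vector spaces over a field $K\supset\C$, with even maps.

For a partition $\lambda$ of $n$, let $M_{\lambda}$ be the irreducible $S_{n}$-module and $S_{\lambda}$ the Schur functor, so that $X^{\otimes n}=\bigoplus_{\lambda}M_{\lambda}\otimes S_{\lambda}X$. We use the hook theorem \cite{br}: if $W$ is a super vector space of dimension $(p|q)$, then
\begin{equation}\label{ehook}
S_{\lambda}W\ne0\quad\mbox{if and only if}\quad\lambda_{p+1}\le q,
\end{equation}
and $\dim S_{\lambda}W$ is bounded by a polynomial in $|\lambda|$. Thus the set of $\lambda$ with $S_{\lambda}W\ne0$ determines $(p|q)$. Also, $S_{\lambda}W=0$ implies $p,q<|\lambda|$.

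\begin{thm}\label{tdeligne}
Let $\CC$ be a nonzero abelian tensor category whose tensor product is exact in each variable. Assume that $X\otimes X'\ne0$ whenever $X,X'\ne0$, and that every object is annihilated by some Schur functor. Then there is an exact faithful tensor functor $\omega:\CC\to\sVec_{K}$ for some field $K\supset\C$.
\end{thm}

We need two lemmas. Let $e_{n}\in\C S_{n}$ be the symmetrizer. Call a morphism $u$ \emph{nilpotent} if $u^{\otimes n}=0$ for some $n$.

\begin{lem}\label{ladjoin}
Let $u:X\to Z$ be a morphism in a tensor category $\TT$, with $e_{n}u^{\otimes n}\ne0$ for all $n$. Then there exist a tensor category $\TT'$ with the same objects and with $\id_{I}\ne0$, a tensor functor $\TT\to\TT'$ that is the identity on objects, and morphisms $g:I\to X$ and $f:Z\to I$ in $\TT'$ such that $fug=\id_{I}$.
\end{lem}

\begin{proof}
We may assume that $\TT$ is strict. Define a category $\TT_{1}$ with the same objects by
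$$\Hom_{1}(M,N)=\bigoplus_{m,n\ge0}\Hom(M\otimes X^{\otimes m},N\otimes Z^{\otimes n})_{S_{m}\times S_{n}},$$
where we take coinvariants for the permutations of the auxiliary factors. The composite of a class $[\phi]:M\to N$ of type $(m,n)$ and a class $[\psi]:N\to L$ of type $(m',n')$ is the class of
$$M\otimes X^{\otimes m}\otimes X^{\otimes m'}\xrightarrow{\phi\otimes1}N\otimes Z^{\otimes n}\otimes X^{\otimes m'}\cong N\otimes X^{\otimes m'}\otimes Z^{\otimes n}\xrightarrow{\psi\otimes1}L\otimes Z^{\otimes n'}\otimes Z^{\otimes n}.$$
The tensor product of two classes is the class of their tensor product, with the auxiliary factors moved to the right. In each axiom of a symmetric monoidal category, the two sides are represented by morphisms of $\TT$ that differ only in the order of the auxiliary factors. So $\TT_{1}$ is a tensor category, and $\TT$ is its part of type $(0,0)$.

Let $g:I\to X$ be the class of $\id_{X}$ of type $(1,0)$, and let $f:Z\to I$ be the class of $\id_{Z}$ of type $(0,1)$. Put $t=fug\in\End_{1}(I)$. Then $t^{n}$ is the class of $u^{\otimes n}$ of type $(n,n)$, which is nonzero because $e_{n}u^{\otimes n}e_{n}=e_{n}u^{\otimes n}\ne0$. The commutative ring $\End_{1}(I)$ acts on all morphisms, compatibly with composition and tensor product. Invert $t$, and replace $f$ by $t^{-1}f$.
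\end{proof}

\begin{lem}\label{lpoint}
Let $\CC$ be as in Theorem \ref{tdeligne}, and let $u$ be a morphism that is not nilpotent. Then there is a tensor functor $\omega_{u}:\CC\to\sVec_{K_{u}}$, for some field $K_{u}$, with $\omega_{u}(u)\ne0$.
\end{lem}

\begin{proof}
Let $\CC^{s}$ be the category of $\Z_{2}$-graded objects of $\CC$, with the sign rule, and let $\bar I$ be the unit object placed in odd degree. By an \emph{extension} we mean a tensor category with the objects of $\CC^{s}$ and with $\id_{I}\ne0$, together with a tensor functor from $\CC^{s}$ that is the identity on objects. The direct limit of a chain of extensions is an extension.

\emph{Step 1.} Let $v:X\to Z$ be a morphism in an extension that is not nilpotent. We claim that in a further extension there are $L\in\{I,\bar I\}$, $g:L\to X$ and $f:Z\to L$ with $fvg=\id_{L}$.

Suppose that $v^{\otimes n}$ is killed by the symmetrizer of $S_{n}$ and that $v^{\otimes m}$ is killed by the antisymmetrizer of $S_{m}$. For $N>(n-1)(m-1)$, the annihilator of $v^{\otimes N}$ in $\C S_{N}$ is a two-sided ideal containing both elements. Every partition of $N$ has a row of length at least $n$ or a column of length at least $m$. So this ideal is all of $\C S_{N}$, and $v^{\otimes N}=0$, a contradiction. Thus Lemma \ref{ladjoin} applies to $v$ or to $v\otimes\id_{\bar I}$, which proves the claim.

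\emph{Step 2.} Apply Step 1 to $u$. Then treat the objects $X$ of $\CC$ in some well-order, taking direct limits at limit stages, as follows.

Suppose that $X$ has been written as $I^{\oplus p}\oplus\bar I^{\oplus q}$ plus the formal image of an idempotent $e$. We start with $p=q=0$ and $e=\id_{X}$. If $e$ is not nilpotent, apply Step 1 to $e$. Then $egfe$ is an idempotent with image $L$. We replace $e$ by $e-egfe$, which increases $p+q$ by one.

Choose $\lambda$ with $S_{\lambda}X=0$. Then $S_{\lambda}(I^{\oplus p}\oplus\bar I^{\oplus q})=0$, and so $S_{\lambda}(\C^{p|q})=0$ because $\id_{I}\ne0$. By (\ref{ehook}), the process stops after finitely many steps, with $e$ nilpotent.

\emph{Step 3.} In the resulting extension, the nilpotent morphisms form an ideal that is stable under tensor products and does not contain $\id_{I}$. Divide by it. Every object now becomes a finite direct sum of copies of $I$ and $\bar I$. Any morphism $\theta$ between $I$ and $\bar I$ satisfies $\theta\otimes\theta=-\theta\otimes\theta$ by naturality of the symmetry, so it becomes zero.

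The quotient is therefore the category of free supermodules of finite rank over the nonzero commutative ring $\End(I)$, with even maps. Extend scalars to a residue field $K_{u}$ of this ring. The relation $fug=\id_{L}$ shows that $u$ survives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tdeligne}]
The image of $u\otimes v$ is the tensor product of the images. So a tensor product of nonzero morphisms is nonzero, and Lemma \ref{lpoint} gives a functor $\omega_{v}$ for every nonzero morphism $v$.

For $u\ne0$, let $\Omega_{u}$ be the set of $v\ne0$ with $\omega_{v}(u)\ne0$. Then $u_{1}\otimes\cdots\otimes u_{n}$ lies in $\Omega_{u_{1}}\cap\cdots\cap\Omega_{u_{n}}$, so some ultrafilter contains all the sets $\Omega_{u}$. Let $K$ be the ultraproduct of the fields $K_{v}$, and let $\omega(X)$ be the ultraproduct of the spaces $\omega_{v}(X)$. By (\ref{ehook}), $\dim\omega_{v}(X)$ is bounded independently of $v$. Hence $\omega$ is a tensor functor to $\sVec_{K}$. It is faithful by construction.

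It remains to prove exactness. By faithfulness, $S_{\lambda}\omega(X)\ne0$ if and only if $S_{\lambda}X\ne0$. Let
$$0\to X'\xrightarrow{\,i\,}X\xrightarrow{\,j\,}X''\to0$$
be exact. Then $S_{\lambda}(i)$ is a monomorphism, so $S_{\lambda}(\omega(i))\ne0$ if and only if $S_{\lambda}\omega(X')\ne0$. By (\ref{ehook}), the image of $\omega(i)$ has the same dimension as $\omega(X')$. Thus $\omega(i)$ is injective. In the same way, $\omega(j)$ is surjective.

Finally, $X^{\otimes n}$ has an $S_{n}$-stable filtration with associated graded object $(X'\oplus X'')^{\otimes n}$. So $X$ and $X'\oplus X''$ are annihilated by the same Schur functors, and $\dim\omega(X)=\dim\omega(X')+\dim\omega(X'')$.
\end{proof}

We now specialize to the category $\CC_{B}$ of finite-dimensional comodules over a bialgebra $B$. We recall some standard facts (see \cite{tak}, \cite{ul} and \cite[Chapter 5]{egno}). For a left comodule $P$, with coaction $\lambda_{P}(p)=\sum p_{(-1)}\otimes p_{(0)}$, put
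$$F_{P}(X)=X\ct_{B}P=\ker(\rho\otimes1-1\otimes\lambda_{P})\subset X\otimes P.$$
A \emph{fiber functor} on $\CC_{B}$ is an exact faithful linear monoidal functor $\omega$ to finite-dimensional vector spaces. It has the form $F_{P}$, where $P=\omega(B)$ is a left comodule algebra that is injective as a comodule. Its monoidal structure is given by the multiplication of $P$. The same holds for functors to $\sVec_{K}$, with $P$ a $\Z_{2}$-graded $K$-algebra. If $(B,r)$ is cotriangular, such a functor is symmetric if and only if
\begin{equation}\label{esuper}
\sum r(p_{(-1)},p'_{(-1)})\,p_{(0)}p'_{(0)}=(-1)^{|p||p'|}p'p
\end{equation}
for homogeneous $p,p'\in P$. In that case Tannaka reconstruction gives a supercommutative super bialgebra $H^{s}$ coacting on the spaces $\omega(X)$. The natural endomorphisms of $\omega$ and of $\omega\otimes\omega$ are the linear forms on $H^{s}$ and on $H^{s}\otimes H^{s}$.

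We shall use twice that a nonzero commutative $\C$-algebra of countable dimension has a homomorphism to $\C$.

\begin{thm}\label{tfiber}
Let $(B,r)$ be a cotriangular bialgebra of countable dimension. There is an exact faithful tensor functor $\omega:\CC_{B}\to\sVec_{\C}$. It is unique up to isomorphism.
\end{thm}

\begin{proof}
For large $n$ we have $\sum_{|\lambda|=n}\dim M_{\lambda}\ge\sqrt{n!}>(\dim X)^{n}$. So every $X\in\CC_{B}$ is annihilated by a Schur functor. Theorem \ref{tdeligne} gives a functor $F_{P_{K}}$ over some field $K$.

Injective comodules are determined by their socles, and simple $B$-comodules are absolutely simple. Hence $P_{K}=P\otimes K$ as a graded comodule, for some injective comodule $P$. Write $B$ as the union of finite-dimensional subcoalgebras $B_{1}\subset B_{2}\subset\cdots$. Let $A\subset K$ be the $\C$-algebra generated by the structure constants of the product and unit of $P_{K}$, and by the inverses of the determinants of
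$$F_{P_{K}}(B_{m})\otimes F_{P_{K}}(B_{n})\to F_{P_{K}}(B_{m}\otimes B_{n}),\qquad K\to F_{P_{K}}(\C),$$
computed in bases defined over $\C$. This algebra has countable dimension.

A homomorphism $A\to\C$ makes $P$ a graded comodule algebra satisfying (\ref{esuper}), for which the maps above remain bijective. Every object of $\CC_{B}$ is the kernel of a map between finite sums of copies of some $B_{n}$. So $F_{P}(X)\otimes F_{P}(X')\to F_{P}(X\otimes X')$ is bijective for all $X,X'$, and $\omega=F_{P}$ is as required.

Let $\omega'$ be a second such functor. Through $\omega$, the category $\CC_{B}^{s}$ is identified with that of all finite-dimensional super comodules over $H^{s}$. So $H^{s}$ is a commutative algebra in its ind-completion, and $A'=\omega'(H^{s})$ is a supercommutative algebra of countable dimension. Applying $\omega'$ to the coactions $X\to\omega(X)\otimes H^{s}$ gives a monoidal natural transformation
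$$\phi_{X}:\omega'(X)\to\omega(X)\otimes A'.$$
By faithfulness, $\phi_{X}\ne0$ for $X\ne0$.

Both $\omega(X)$ and $\omega'(X)$ have the same dimension $(p|q)$, by (\ref{ehook}). Take $\lambda=((q+1)^{p},q)$. For every $N$, the map $S_{\lambda}(\phi_{X})^{\otimes N}$ is the value of $\phi$ on $(S_{\lambda}X)^{\otimes N}\ne0$, so it is nonzero. Hence $S_{\lambda}(\phi_{X})$ is nonzero modulo some prime ideal of $A'$. By (\ref{ehook}), $\phi_{X}$ has rank $(p|q)$ at this prime.

Take $X=B_{1}\oplus\cdots\oplus B_{n}$ for each $n$. We see that the determinants of the maps $\phi_{B_{n}}$ generate a multiplicative set in $A'/\mathrm{Nil}(A')$ that avoids $0$. A homomorphism from the localization to $\C$ specializes $\phi$ to a monoidal transformation that is invertible on each $B_{n}$, and hence on all objects.
\end{proof}

\section{Twisted forms of vertex superalgebras}

In this section we bring the derivations back and prove the main theorem.

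\begin{de}
A \emph{Galois algebra} for a differential bialgebra $B$ is a differential algebra $P$ with a left coaction $P\to B\otimes P$ that is a homomorphism of differential algebras, such that $F_{P}$ is a fiber functor.
\end{de}

\begin{prop}\label{ptransport}
Let $(B,r)$ be a cotriangular differential bialgebra and $P$ a Galois algebra for $B$. There exist a cotriangular differential bialgebra $(H,r_{H})$, a right $H$-coaction on $P$, and a Galois algebra $Q$ for $H$ with a right $B$-coaction, such that all coactions are homomorphisms of differential algebras and the following hold.

(a) The functors $F_{P}:\CC_{B}\to\CC_{H}$ and $F_{Q}:\CC_{H}\to\CC_{B}$ are mutually inverse symmetric monoidal equivalences.

(b) If $V$ is an $r$-local $B$-comodule nonlocal vertex algebra, then $U=V\ct_{B}P$ is an $r_{H}$-local $H$-comodule nonlocal vertex algebra. Moreover $V\cong U\ct_{H}Q$ as $B$-comodule nonlocal vertex algebras.
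\end{prop}

\begin{proof}
Apart from the derivations, (a) is Tannaka reconstruction for the fiber functor $F_{P}$. It provides $H$, $Q$, their coactions, and an isomorphism of $B$-bicomodule algebras $\beta:B\to P\ct_{H}Q$. For every vector space $N$, composition with $\rho_{P}:P\to P\otimes H$ and with $\beta$ gives bijections
$$\Hom(H,N)\cong\Hom_{B}(P,P\otimes N),\qquad\Hom(Q,N)\cong\Hom_{B}(B,P\otimes N).$$
Here $\Hom_{B}$ denotes maps of left comodules. There are similar bijections for $H\otimes H$ and $P\otimes P$, and for $Q\otimes Q$ and $B\otimes B$.

Through these bijections, all structure maps of $H$ and $Q$ are determined by two requirements: $\rho_{P}$ is a multiplicative coaction, and $\beta$ is a multiplicative bicolinear map into $P\ct_{H}Q$. The form $r_{H}$, which expresses the transported symmetry, is determined by
\begin{equation}\label{ecomm}
\sum r(p_{(-1)},p'_{(-1)})\,p_{(0)}p'_{(0)}=\sum p'_{(0)}p_{(0)}\,r_{H}(p_{(1)},p'_{(1)}).
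\end{equation}

The bijections persist over $\C[\epsilon]$, where $\epsilon^{2}=0$. So the automorphism $1+\epsilon\partial$ of the triple $(B,r,P)$ over $\C[\epsilon]$ induces automorphisms of $H$ and $Q$. They are congruent to the identity, preserve all the structure maps, and commute with $\rho_{P}$ and $\beta$. Writing them as $1+\epsilon\partial$ defines the required derivations.

For (b), note that $U$ is the equalizer of two homomorphisms $V\otimes P\to V\otimes B\otimes P$. So it is a nonlocal vertex subalgebra of $V\otimes P$, and $1\otimes\rho_{P}$ makes it an $H$-comodule nonlocal vertex algebra. The map $(1\otimes\beta)\rho:V\to V\otimes P\otimes Q$ is a homomorphism, and by (a) it is a bijection onto $U\ct_{H}Q$.

Let $a=\sum u\otimes p$ and $b=\sum v\otimes p'$ lie in $U$, and put $\tilde p=e^{x\partial}p$. Using first the $r$-locality of $V$ and the definition of the cotensor product, and then (\ref{ecomm}), we get
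\begin{align*}
Y(a,x)b&=\sum Y(u,x)v\otimes\tilde pp'\\
&=\sum e^{x\D}Y(v,-x)u\otimes r(\tilde p_{(-1)},p'_{(-1)})\,\tilde p_{(0)}p'_{(0)}\\
&=\sum e^{x\D}Y(v,-x)u\otimes p'_{(0)}(e^{x\partial}p_{(0)})\,r_{H}(e^{x\partial}p_{(1)},p'_{(1)})\\
&=\sum e^{x\D_{U}}Y(b_{(0)},-x)a_{(0)}\,r_{H}(e^{x\partial}a_{(1)},b_{(1)}),
\end{align*}
where $\D_{U}=\D\otimes1+1\otimes\partial$. So $U$ is $r_{H}$-local.
\end{proof}

\begin{de}
A cotriangular differential bialgebra $H$ is \emph{of super type} if there is an algebra homomorphism $\pi:H\to\C$, with convolution square $\varepsilon$ and with $\pi\partial=0$, such that the symmetry is the signed flip for the $\Z_{2}$-gradings defined by the involutions $(1\otimes\pi)\rho$.
\end{de}

Up to the signs in its product, such an $H$ is the coordinate ring of an affine supermonoid. If $\pi=\varepsilon$, it is simply commutative. For $H$ of super type, (\ref{eR}) is the constant sign operator. So an $r_{H}$-local $H$-comodule nonlocal vertex algebra $U$ is a vertex superalgebra whose parity is given by $\pi$. We call it an \emph{$H$-comodule vertex superalgebra}.

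For any Galois algebra $Q$ for $H$, Propositions \ref{ptransport} and \ref{pcomod}(a) make $U\ct_{H}Q$ a quantum vertex algebra. We call it a \emph{twisted form} of $U$.

To put a derivation on the algebra $P$ of Theorem \ref{tfiber}, we need a form of Cartier's smoothness theorem.

\begin{lem}\label{lsmooth}
Let $A$ be a supercommutative super bialgebra. Let $j$ be an even supersymmetric bilinear form on $A$ such that
$$j(ab,d)+j(a,b)\varepsilon(d)=j(a,bd)+\varepsilon(a)j(b,d).$$
Then $j(a,b)=\gamma(ab)-\gamma(a)\varepsilon(b)-\varepsilon(a)\gamma(b)$ for some even $\gamma\in A^{*}$.
\end{lem}

\begin{proof}
The form $j$ defines a supercommutative algebra $\tilde A=A\oplus\C\epsilon$, with $a\cdot b=ab+j(a,b)\epsilon$, $a\epsilon=\varepsilon(a)\epsilon$ and $\epsilon^{2}=0$. We must find an algebra section of $\tilde A\to A$. Let $\m=\ker\varepsilon$, and let $\tilde\m$ be its preimage. It suffices to show that $\epsilon\notin\tilde\m^{2}$. Indeed, a graded complement $\mathfrak n\supset\tilde\m^{2}$ of $\C\epsilon$ in $\tilde\m$ then gives the section $\C\oplus\mathfrak n$.

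Suppose that $\epsilon\in\tilde\m^{2}$. Replacing $A$ by a sub-bialgebra, we may assume that it is finitely generated. The natural map from the free supercommutative algebra on $\m/\m^{2}$ onto $\gr_{\m}A$ is a map of graded super bialgebras. A nonzero element of least degree in its kernel would be primitive of degree at least $2$, which is impossible in characteristic zero. So $\gr_{\m}A$ is free.

Since $\tilde\m/\tilde\m^{2}=\m/\m^{2}$, the surjection $\gr_{\tilde\m}\tilde A\to\gr_{\m}A$ is therefore bijective. Hence $\epsilon\in\tilde\m^{n}$ for all $n$. Now $\tilde A$ is a finite module over its Noetherian even part, and $\tilde\m^{2n}\subset\tilde\m_{\bar0}^{n}\tilde A$. Krull's intersection theorem gives $(1-a)\epsilon=0$ for some $a\in\tilde\m_{\bar0}$. But $a\epsilon=0$, a contradiction.
\end{proof}

\begin{prop}\label{pderiv}
Every cotriangular differential bialgebra $(B,r)$ of countable dimension has a Galois algebra $P$ for which the bialgebra $H$ of Proposition \ref{ptransport} is of super type.
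\end{prop}

\begin{proof}
Let $\omega=F_{P}$ be given by Theorem \ref{tfiber}, and let $\mu$ be the multiplication of $P$. Give $P\oplus P\epsilon$ the coaction $\lambda_{P}-\epsilon(\partial\otimes1)\lambda_{P}$. This is an extension of $P$ by $P$, which splits because $P$ is injective. So there is an even linear map $D:P\to P$ with
\begin{equation}\label{eD}
\lambda_{P}D=(\partial\otimes1+1\otimes D)\lambda_{P}.
\end{equation}
Since $\partial$ is a derivation, the map
$$\Theta=D\mu-\mu(D\otimes1+1\otimes D):P\otimes P\to P$$
is colinear. It induces natural maps $\omega(X)\otimes\omega(X')\to\omega(X\otimes X')$. Composing them with the inverse of the monoidal structure gives an even natural endomorphism of $\omega\otimes\omega$, that is, an even bilinear form $j$ on $H^{s}$.

The identity
$$\Theta(pp',p'')+\Theta(p,p')p''=\Theta(p,p'p'')+p\,\Theta(p',p'')$$
is the cocycle condition of Lemma \ref{lsmooth} for $j$. By (\ref{eD}) and the $\partial$-invariance of $r$, the operator
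$$p\otimes p'\mapsto\sum r(p_{(-1)},p'_{(-1)})\,p_{(0)}\otimes p'_{(0)}$$
commutes with $D\otimes1+1\otimes D$. So (\ref{esuper}) holds with $\Theta$ in place of $\mu$, which says that $j$ is supersymmetric.

By Lemma \ref{lsmooth}, $j$ is the coboundary of an even natural endomorphism of $\omega$. Evaluating this on $B$, we get an even colinear map $\Gamma:P\to P$ with $\Theta=\Gamma\mu-\mu(\Gamma\otimes1+1\otimes\Gamma)$. Then $\partial=D-\Gamma$ is an even derivation satisfying (\ref{eD}). So $P$ is a Galois algebra.

The parity of $\omega$ is a monoidal automorphism, so it is given by a character $\pi$ of $H$. The transported symmetry is the signed flip. Finally, $\pi\partial=0$ because the derivation of $P$ is even.
\end{proof}

We can now prove the main result.

\begin{thm}\label{tmain}
Let $V$ be a quantum vertex algebra of countable dimension with $\S$ nonsingular and locally finite. Then there exist a differential bialgebra $H$ of super type, an $H$-comodule vertex superalgebra $U$ and a Galois algebra $Q$ for $H$ such that
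$$V\cong U\ct_{H}Q$$
as quantum vertex algebras. Conversely, the Yang--Baxter operator of any twisted form of a vertex superalgebra is nonsingular and locally finite.
\end{thm}

\begin{proof}
By Proposition \ref{pcomod}(b), $V$ is an $r$-local comodule nonlocal vertex algebra over a cotriangular differential bialgebra $B$ of countable dimension. Choose $P$ as in Proposition \ref{pderiv}, and put $U=V\ct_{B}P$. By Proposition \ref{ptransport}, $U$ is an $H$-comodule vertex superalgebra, and $V\cong U\ct_{H}Q$ as $B$-comodule nonlocal vertex algebras.

Since $F_{Q}$ is an equivalence onto $\CC_{B}$, the bialgebra reconstructed from $Q$ is $(B,r)$. So the isomorphism respects $\S$. The converse is Proposition \ref{pcomod}(a).
\end{proof}

In the rest of this section, $B,P,H,Q$ and $U$ are those of the proof above. The only choice made there was that of $P$.

\begin{prop}
Another choice of $P$ leaves the comodule $U$ unchanged up to isomorphism, and replaces $Y_{U}(u,x)$ by $\sum Y_{U}(u_{(0)},x)g_{x}(u_{(1)})$. Here $g_{x}:H\to\C[[x]]$ is an algebra homomorphism with $g_{0}=\varepsilon$.
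\end{prop}

\begin{proof}
By Theorem \ref{tfiber}, we may assume that the two choices are the same graded comodule algebra, with derivations $\partial$ and $\partial'$. Then $e^{-x\partial}e^{x\partial'}$ is a colinear algebra homomorphism $P\to P[[x]]$. So it equals $(1\otimes g_{x})\rho_{P}$ for such a $g_{x}$. Substitute this into $Y(u\otimes p,x)=Y(u,x)\otimes e^{x\partial'}p$.
\end{proof}

\begin{prop}\label{pnondeg}
In Proposition \ref{ptransport}(b), $V$ is nondegenerate if and only if $U$ is.
\end{prop}

\begin{proof}
By symmetry it suffices to assume that $V$ is nondegenerate. Define $\nu(x):U^{\otimes n}\to V^{\otimes n}\otimes P[[x_{1},\dots,x_{n}]]$ by restricting
$$(v_{1}\otimes p_{1})\otimes\cdots\otimes(v_{n}\otimes p_{n})\mapsto v_{1}\otimes\cdots\otimes v_{n}\otimes(e^{x_{1}\partial}p_{1})\cdots(e^{x_{n}\partial}p_{n}).$$
Let $\sum_{i}a_{i}\otimes f_{i}$ lie in the kernel of $Z_{n}$ for $U$, with the $a_{i}\in U^{\otimes n}$ linearly independent. For each $\phi\in P^{*}$, the element $\sum_{i}f_{i}(1\otimes\phi)\nu(x)a_{i}$ lies in the kernel of $Z_{n}$ for $V$. So it is zero.

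The map $\nu(0)$ is injective, because $F_{P}$ is monoidal. Hence suitable coordinates of the vectors $\nu(x)a_{i}$ form a square matrix that is invertible over $\C[[x_{1},\dots,x_{n}]]$. It follows that all $f_{i}$ are zero.
\end{proof}

The next corollary shows that modules built as in \cite{li-inf}, from ordinary fields and auxiliary operators, account for all modules.

\begin{coro}
Every $V$-module is a subquotient of $W_{1}\otimes W_{2}$ for some $U$-module $W_{1}$ and some $Q$-module $W_{2}$.
\end{coro}

\begin{proof}
For a $V$-module $W$, take $W_{1}=W\otimes P$ and $W_{2}=Q$. Then $V$ acts on $W_{1}\otimes W_{2}$ through $(1\otimes\beta)\rho$. The subspace $W\otimes\beta(B)\cong W\otimes B$ is a submodule, and $1\otimes\varepsilon$ maps it onto $W$.
\end{proof}

Now let $V$ be generated by $E$ as in Lemma \ref{lgen}. The group $S_{n}$ acts on $E^{\otimes n}$ through $\sigma\R(0)$. If $\dim F_{P}(E)=(p|q)$, then by (\ref{ehook}) the module $M_{\lambda}$ occurs in $E^{\otimes n}$ exactly when $\lambda_{p+1}\le q$. So $(p|q)$ depends only on $\R(0)|_{E\otimes E}$. It is the \emph{birank} of this operator (cf.\ \cite{hai}).

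\begin{thm}\label{ttwist}
In this situation $p+q\le\dim E$. If $p+q=\dim E$, then $V$ can be identified with $U$ as a vector space in such a way that
\begin{equation}\label{etwist}
Y_{V}(u,x)v=\sum Y_{U}(u_{(0)},x)v_{(0)}\,J_{x}(u_{(1)},v_{(1)}),
\end{equation}
where $J_{x}:H\otimes H\to\C[[x]]$ is convolution invertible.
\end{thm}

\begin{proof}
Let $X\in\CC_{B}$, and let $d$ be the total dimension of $F_{P}(X)$. Let $m_{n}$ be the sum of $\dim M_{\lambda}$ over the partitions $\lambda$ of $n$ with $S_{\lambda}X\ne0$. Then $m_{n}\le(\dim X)^{n}$. By the hook theorem, $d^{n}\le m_{n}f(n)$ for a polynomial $f$. Hence $d\le\dim X$ for every $X$.

Suppose that equality holds for $E$. Then it holds for the tensor powers of $E$. By exactness and the inequality, it holds for their subquotients. In the notation of Lemma \ref{lgen}, (\ref{ecomod}) shows that $W^{(n)}/W^{(n+1)}$ is a quotient comodule of $E\otimes W$. Together with Lemma \ref{lfrt}(b), this implies that every simple $B$-comodule is a subquotient of a tensor power of $E$. So $F_{P}$ preserves dimensions, and so does $F_{Q}$.

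Thus $Q$ and $H$ are injective left comodules with the same socle. Identify them by a comodule isomorphism that preserves $1$, and write $*$ and $\partial_{Q}$ for the product and derivation of $Q$. Then $\rho$ identifies $U$ with $U\ct_{H}Q$, with inverse $1\otimes\varepsilon$. This gives (\ref{etwist}) with
$$J_{x}(a,b)=\varepsilon\big((e^{x\partial_{Q}}a)*b\big).$$
The form $J_{0}$ is the monoidal structure of $F_{Q}$. So it is invertible, and hence so is $J_{x}$.
\end{proof}

\begin{example}
Suppose that $\R(0)(a_{i}\otimes a_{j})=q_{ij}\,a_{i}\otimes a_{j}$ in some basis of $E$, so that $q_{ii}=\pm1$. The $S_{n}$-module $E^{\otimes n}$ is a sum of modules induced from characters of Young subgroups, and these characters involve only the $q_{ii}$. So $p$ and $q$ count the signs $+$ and $-$, and (\ref{etwist}) holds. For $V_{q}$ with $E=sl_{2}$, the birank is $(1|2)$. This matches the one even and two odd generators of the vertex superalgebra found in \cite{li-inf}.
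\end{example}

\section{Zamolodchikov--Faddeev algebras}

In this section we use twisted forms to construct quantum vertex algebras from arbitrary nonsingular $R$-matrices. Special families were constructed in \cite{li-qva2} and \cite{kl}.

Let $E$ be a finite-dimensional space, and let $\R(x)\in\End(E\otimes E)[[x]]$ satisfy the quantum Yang--Baxter equation and $\R_{21}(-x)\R(x)=1$. Let $\kappa:E\otimes E\to\C$ be a form, possibly zero, such that
\begin{equation}\label{ekappa}
\kappa_{12}\R_{13}(x)\R_{23}(x)=\kappa_{12},\qquad\kappa\,\sigma\R(0)=-\kappa.
\end{equation}
A \emph{vacuum module} is a space $W$ with a linear map
$$E\to\Hom(W,W((x))),\qquad a\mapsto a(x)=\sum_{n\in\Z}a(n)x^{-n-1},$$
that satisfies the following two conditions. First, $W$ is generated by a vector $w_{0}$ with $a(n)w_{0}=0$ for all $a\in E$ and $n\ge0$. Second,
\begin{equation}\label{ezf}
a(x_{1})b(x_{2})-\sum_{i}f_{i}(x_{1}-x_{2})\,b_{i}(x_{2})a_{i}(x_{1})=\kappa(a,b)\,x_{1}^{-1}\delta\!\left(\frac{x_{2}}{x_{1}}\right),
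\end{equation}
where $\R(x)(a\otimes b)=\sum_{i}a_{i}\otimes b_{i}\,f_{i}(x)$.

Let $W_{k}$ be the span of the vectors $a^{1}(-m_{1})\cdots a^{l}(-m_{l})w_{0}$ with $m_{i}\ge1$ and $\sum m_{i}\le k$. Put $\mathbf E=E\otimes t^{-1}\C[t^{-1}]$, with $\deg t^{-m}=m$. Let $\Sym(E)$ and $\Sym(\mathbf E)$ be the symmetric algebras for the symmetry $\sigma\R(0)$, where $\sigma$ also exchanges the powers of $t$. Let $h(t)$ be the Hilbert series of $\Sym(E)$.

\begin{thm}\label{tzf}
There is a universal vacuum module $V$. It is a nondegenerate quantum vertex algebra with $Y(a(-1)\vac,x)=a(x)$ for $a\in E$, and it is a twisted form of a Weyl--Clifford vertex superalgebra. Moreover $\gr V\cong\Sym(\mathbf E)$, so that
$$\sum_{k\ge0}\dim(V_{k}/V_{k-1})\,t^{k}=\prod_{m\ge1}h(t^{m}).$$
\end{thm}

\begin{proof}
\emph{An upper bound.} Let $W$ be any vacuum module. In components, (\ref{ezf}) expresses $a(m)b(n)$ as
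$$\sum_{i}f_{i}(0)\,b_{i}(n)a_{i}(m)+\kappa(a,b)\delta_{m+n+1,0}$$
plus a linear combination of products $b_{i}(n+j)a_{i}(m+l)$ with $j,l\ge0$ and $j+l\ge1$. Induction on $k$ gives $a(m)W_{k}\subset W_{k-m}$ for all $m\in\Z$, where $W_{k}=0$ for $k<0$. So the $W_{k}$ exhaust $W$, and $\gr W$ is a quotient of $\Sym(\mathbf E)$.

\emph{The vertex superalgebra.} Put $N=E\otimes\C[\D]$, and define $\R$ on $N\otimes N$ by
$$\R(e^{x_{1}\D}a\otimes e^{x_{2}\D}b)=(e^{x_{1}\D}\otimes e^{x_{2}\D})\R(x_{1}-x_{2})(a\otimes b).$$
Lemma \ref{lfrt} applies. It gives $(B,r)$ such that $E$ is a subcomodule and $\R_{E,E}(x)=\R(x)$. By (\ref{ekappa}), unitarity and Lemma \ref{lfrt}(c), the form $\kappa$ is colinear.

Choose $P,H,Q$ as in Proposition \ref{pderiv}. Then $\bar E=F_{P}(E)$ is a super vector space with an even, super skew-symmetric, $H$-colinear form $\bar\kappa=F_{P}(\kappa)$. Let $U$ be the Weyl--Clifford vertex superalgebra freely generated by $\bar E$, with the supercommutators
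$$[a(x_{1}),b(x_{2})]=\bar\kappa(a,b)\,x_{1}^{-1}\delta(x_{2}/x_{1}).$$

On $U\otimes H$, consider the fields $\tilde a(x)=\sum a_{(0)}(x)\otimes e^{x\partial}a_{(1)}$ for $a\in\bar E$. The signed flip is colinear, and it remains so when the two coactions are composed with $e^{x_{1}\partial}$ and $e^{x_{2}\partial}$. Hence
\begin{align*}
&\tilde a(x_{1})\tilde b(x_{2})-(-1)^{|a||b|}\tilde b(x_{2})\tilde a(x_{1})\\
&\qquad=\sum\bar\kappa(a_{(0)},b_{(0)})\,x_{1}^{-1}\delta(x_{2}/x_{1})\otimes(e^{x_{1}\partial}a_{(1)})(e^{x_{2}\partial}b_{(1)}).
\end{align*}
This equals $\bar\kappa(a,b)\,x_{1}^{-1}\delta(x_{2}/x_{1})$, because $\bar\kappa$ is colinear. Also $\tilde a(x)(\vac\otimes1)$ has no pole. So there is a linear map $\rho:U\to U\otimes H$ with $\rho(\vac)=\vac\otimes1$ and $\rho\,a(x)=\tilde a(x)\rho$. Since $\bar E$ generates $U$, the map $\rho$ is a homomorphism of nonlocal vertex algebras and a coaction. Thus $U$ is an $H$-comodule vertex superalgebra.

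\emph{The twisted form.} Let $V=U\ct_{H}Q$. It is a quantum vertex algebra containing $F_{Q}(\bar E)=E$. On $E\otimes E$, its operator $\S(x)^{-1}$ is the given $\R(x)$, and the singular part of $Y(a,x)b$ is $\kappa(a,b)x^{-1}\vac$. So (\ref{ezf}) follows from the $\S$-Jacobi identity.

The subspaces $U_{k}$ are subcomodules, and $\gr U$ is the supersymmetric algebra of $\bar E\otimes t^{-1}\C[t^{-1}]$, with $H$ coacting through $\bar E$. As $F_{Q}$ is an exact symmetric monoidal functor, the filtration $F_{Q}(U_{k})$ of $V$ has associated graded space $\Sym(\mathbf E)$. For $a=\sum\bar a\otimes q\in E$, we have
$$a(-m)=\sum_{j\ge0}\sum\bar a(-m+j)\otimes\frac{\partial^{j}q}{j!},$$
and only the term $j=0$ contributes to the associated graded space. So this identification is induced by the monomials $a^{1}(-m_{1})\cdots a^{l}(-m_{l})\vac$. Hence $V$ is a vacuum module, $V_{k}=F_{Q}(U_{k})$, and $\gr V\cong\Sym(\mathbf E)$. The Hilbert series follows from $\Sym(\mathbf E)\cong\bigotimes_{m\ge1}\Sym(E\otimes t^{-m})$.

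\emph{Universality.} Let $(W,w_{0})$ be any vacuum module. The submodule of $V\oplus W$ generated by $(\vac,w_{0})$ is a vacuum module that maps onto $V$. By the upper bound, this map is an isomorphism. So $W$ is a quotient of $V$.

\emph{Nondegeneracy.} Embed $\bar E$ isometrically in a super vector space with a nondegenerate form. This embeds $U$ in a Weyl--Clifford vertex superalgebra that is irreducible as a module over itself. Every nonlocal vertex algebra of countable dimension with this property is nondegenerate \cite{li-qva2}. Hence $U$ is nondegenerate, and so is $V$ by Proposition \ref{pnondeg}.
\end{proof}

\begin{example}
Let $E=\C^{N}$ and $\kappa=0$, and suppose that $\R(0)=\sigma$. This holds for Yang's matrix $\R(x)=(x+\sigma)/(x+1)$, and for the suitably normalized trigonometric and elliptic $R$-matrices of $gl_{N}$. The symmetry of $E\otimes E$ is then the identity, so the birank is $(1|0)$ and $h(t)=(1-Nt)^{-1}$.

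The algebra $V$ has Hilbert series $\prod_{m\ge1}(1-Nt^{m})^{-1}$, and it is a twisted form of the commutative vertex algebra $\C[a,\D a,\D^{2}a,\dots]$. For $N>1$, the comodule $E$ has no dual, since a dualizable object with trivial symmetry is invertible. So the absence of duals in Theorem \ref{tdeligne} is needed already for these basic examples.
\end{example}

\end{document}
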